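# The exact Taylor formula of the implied volatility beyond the parabolic region

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the implied volatility $\sigma(T,k)$ of a martingale that behaves as a diffusion near its initial state. Suppose that the coefficients belong to the parabolic Hölder class $C_P^{N,1}$ and that the spot volatility is positive. We prove that $\sigma$ agrees, up to an error $O(e^{-c/T})$, with a function of the same class $C_P^{N,1}$ on a closed rectangle containing the at-the-money point at expiry. Hence the Taylor formula, obtained by Pagliarani and Pascucci in the regions $|k-x_0|\le\lambda\sqrt T$, holds in a full neighbourhood of that point and without ellipticity. We also give a necessary and sufficient condition for the estimate to extend to derivatives. We verify it under the hypotheses of those authors, for the CEV, Heston and SABR models, and for a class of degenerate models.

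## 1 Introduction

Short-maturity results on the implied volatility (IV) usually describe one regime at a time: strikes at distance $\sqrt T$ from the spot, strikes at a fixed distance, or the moderate regime in between. This paper proves a regularity theorem that treats them together. *Up to an exponentially small error, the IV surface is as regular as the coefficients of the model, down to zero maturity and on a fixed interval of strikes around the money.*

The hypotheses are local. The diffusion matrix may be singular, and after leaving a neighbourhood of its initial state the asset price may be any non-negative martingale.

Write $\sigma(T,k)$ for the IV at maturity $T$ and log-strike $k$, and $x_0$ for the spot log-price. Berestycki, Busca and Florent (2002, 2004) derived a nonlinear equation for $\sigma$ and used it to identify the limit as $T\to0$. Durrleman (2010) studied at-the-money limits of its derivatives. The closest result to ours is due to Pagliarani and Pascucci (2017), cited below as [PP], who build on Lorig, Pagliarani and Pascucci (2017). For a locally elliptic Feller diffusion with $C_P^{N,1}$ coefficients, their Theorem 5.1 and Corollary 5.2 give the limits of $\partial_T^q\partial_k^m\sigma$ for $2q+m\le N$, and the Taylor formula of order $N$. These hold as $(T,k)\to(0,x_0)$ *inside a parabola* $|k-x_0|\le\lambda\sqrt T$. With more than one factor they also require bounds on derivatives of the local density and of certain tail integrals.

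Outside the parabola, much is known when the coefficients are sufficiently smooth. Gatheral et al. (2012) and Armstrong et al. (2017) expand $\sigma$ at a fixed strike; the latter leave aside uniformity near the money (Remark 5.1 of the arXiv version). Kusuoka and Osajima (2008), Osajima (2015) and Deuschel et al. (2014) expand marginal densities by Malliavin calculus, also for degenerate diffusions. Friz, Gerhold and Pinter (2018) treat the moderate regime, starting from density asymptotics. Bayer et al. (2019) and Friz, Gassiat and Pigato (2021) obtain higher-order and precise asymptotics that include rough models. Aït-Sahalia, Li and Li (2021) use bivariate expansion coefficients for estimation. Recently Fukasawa (2026) proved the one-half rule for the skew in smooth local volatility models without uniform ellipticity. To our knowledge, none of these works gives a remainder estimate of arbitrary order that is uniform through the money and holds for derivatives, under local hypotheses and finite regularity.

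Our main result, Theorem 5.1, provides one. We construct $\sigma^*\in C_P^{N,1}([0,r]\times[x_0-r,x_0+r])$ such that
$$|\sigma(T,k)-\sigma^*(T,k)|\le Ce^{-c/T},\qquad 0<T\le r,\quad |k-x_0|\le r. \tag{1.1}$$
The Taylor polynomial $P_N$ of $\sigma^*$ is given by an explicit recursion, and on the whole rectangle
$$\big|\partial_T^q\partial_k^m(\sigma-P_N)(T,k)\big|\le C\big(\sqrt T+|k-x_0|\big)^{N+1-2q-m}. \tag{1.2}$$
This improves [PP] in three ways.

1. The parabola is replaced by a full neighbourhood, with the same regularity of the coefficients. That regularity is sharp.
2. Local ellipticity is replaced by positivity of the spot volatility.
3. Estimate (1.1), and (1.2) with $q=m=0$, need no Feller property and no assumption on densities or tails. For derivatives some further condition is unavoidable, since $\sigma$ need not be differentiable. We give one that is necessary and sufficient for (1.1) to extend to derivatives, and that holds under the hypotheses of [PP].

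The proof does not expand the transition density. We first solve the equation of Berestycki, Busca and Florent locally. This equation is singular at expiry, and after an anisotropic rescaling it becomes a small perturbation of an Euler equation. Bernstein's method, combined with Oleinik's treatment of degenerate second-order terms, then bounds all derivatives of the solution without loss. Next, Itô's formula shows that this solution reproduces Put prices up to the probability of leaving a fixed ball, which is $O(e^{-c/T})$. On a small but fixed interval of strikes, that error is exponentially smaller than the Black–Scholes vega. Finally, interpolation carries the estimate over to derivatives.

Section 2 states the assumptions and discusses examples. Section 3 introduces $\sigma^*$ and computes its Taylor coefficients. Section 4 contains the estimates for prices, and Section 5 those for the IV. The local existence theorem is proved in Appendix A, and the criteria for the derivative estimates in Appendix B.

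## 2 Local diffusions and tempered prices

Interest rates and dividends are zero, the initial time is $0$, and $N\ge2$ is a fixed integer.

**Notation 2.1.** Time variables ($t,T,\tau$) have weight two. All other variables are called space variables and have weight one. We write $|\alpha|_P$ for the weight of a derivative $D^\alpha$. The parabolic distance $d_P$ is defined by letting $d_P^2$ be the sum of the absolute time increments and the squared space increments.

Let $g$ be defined on the product of a convex set of time variables and a convex set of space variables. Then $\|g\|_{N,1}$ is the least $L$ such that:

- for $|\alpha|_P\le N$, the derivative $D^\alpha g$ exists, is bounded by $L$ and is $L$-Lipschitz for $d_P$;
- for $|\alpha|_P\le N-1$, it is also $L$-Lipschitz for the Euclidean distance.

This is a norm for the usual space $C_P^{N,1}$. For smooth $g$ it controls all derivatives of weight at most $N+1$. If $P$ is the Taylor polynomial of $g$ of weight $N$ at $w_0$, the mean value theorem and downward induction on $|\alpha|_P$ give
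$$|D^\alpha(g-P)(w)|\le C\|g\|_{N,1}\,d_P(w,w_0)^{N+1-|\alpha|_P},\qquad |\alpha|_P\le N. \tag{2.1}$$

Let $S$ be a non-negative martingale and $Y$ an adapted process in $\mathbb R^{d-1}$. Set $X=\log S$, $Z=(X,Y)$ and $Z_0=z_0=(x_0,y_0)$. Let $D$ be the ball with centre $z_0$ and radius $R$.

**Assumption 2.2.** For $t\le R$ and until it leaves $D$, the process $Z$ is a continuous semimartingale with drift $a_i(t,Z_t)$ and covariation rates $a_{ij}(t,Z_t)$. Here $a_1=-a_{11}/2$, as the martingale property requires. We write
$$\mathcal A_t=\frac12\sum_{i,j=1}^d a_{ij}(t,z)\partial_{ij}+\sum_{i=1}^d a_i(t,z)\partial_i,\qquad z=(x,y).$$

**Assumption 2.3.** On $[0,R]\times D$, the coefficients have norm $\|\cdot\|_{N,1}$ at most $M$, and the symmetric matrix $a=(a_{ij})$ is positive semidefinite. Moreover $a_0:=a_{11}(0,z_0)>0$.

The local diffusions of [PP] satisfy both assumptions; the martingale problem is established in the proof of their Theorem 2.6. A constant is called *structural* if it depends only on $d,N,R,M$ and a lower bound for $a_0$.

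Set $u(T,k)=E[(S_T-e^k)^+]$ and $I_r=[x_0-r,x_0+r]$. The next definition is needed only for derivatives.

**Definition 2.4.** Let $0\le n\le N$, and let $g(T,k)$ have continuous derivatives of weight at most $n$ on $(0,r]\times I_r$ for some $r>0$.

- We call $g$ *negligible of order $n$* if these derivatives are $O(e^{-c/T})$, uniformly in $k$, for some $c>0$.
- We call $g$ *tempered of order $n$* if, for some $\mu\in(0,1]$ and $p>0$, their Euclidean $C^\mu$ norms on $[h/2,h]\times I_r$ are $O(h^{-p})$ for $0<h\le r$.

**Assumption 2.5 (of order $n$).** The price $u$ is the sum of a tempered function and a negligible function, both of order $n$.

The power $p$ is arbitrary, so crude bounds suffice. The following criteria are proved in Appendix B.

**Proposition 2.6.** *Let Assumptions 2.2 and 2.3 hold. Then Assumption 2.5 holds with $n=N$ in cases (a) and (b), and with $n=\hat N$ in case (c).*

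*(a) The process $(S,Y)$ is continuous. On the strip $\mathcal S=\{|x-x_0|<R\}\times\mathbb R^{d-1}$ and for $t\le R$, the coefficients belong to $C_P^{N,1}$, the matrix $a$ is positive semidefinite and $\inf a_{11}>0$. For all $\phi\in C_0^\infty(\mathcal S)$, the process $\phi(Z_t)-\int_0^t\mathcal A_s\phi(Z_s)\,ds$ is a martingale.*

*(b) The process $Z$ is time-homogeneous and strong Markov, with laws $P_z$. For each $z\in D$, the price $S$ is a $P_z$-martingale and $Z$ has generator $\mathcal A$ until it leaves $D$. The matrix $a(z_0)$ is positive definite. There is $\omega\in\mathbb R^d$ with $\omega_1=1$ such that, for all $h\in\mathbb R$, the law of $Z+h\omega$ under $P_z$ is $P_{z+h\omega}$.*

*(c) The hypotheses of [PP, Theorem 5.1] hold, with coefficients in $C_P^{N,1}$ and derivative order $\hat N\le N$.*

### 2.1 The CEV model and other local volatility models

When $d=1$, the strip in (a) is an interval around the spot. Thus all our results apply to any continuous local volatility martingale whose volatility function is positive and $C_P^{N,1}$ near the spot. This includes the CEV model $dS=\nu S^\beta dW$, $0<\beta<1$, absorbed at zero.

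### 2.2 Multi-factor models

The Heston model with positive initial variance and correlation $|\rho|<1$ falls under (b) with $\omega=(1,0)$, whether or not the Feller condition holds. The SABR model
$$dS=S^\beta e^Y\,dW^1,\qquad dY=\nu\,dW^2-\tfrac12\nu^2dt,$$
with $\nu>0$, $|\rho|<1$ and absorption at zero, falls under (b) with $\omega=(1,1-\beta)$ whenever $S$ is a martingale.

Assumptions 2.2 and 2.3 also allow correlation $\pm1$, and factors that carry no noise of their own. An example is the path-dependent model of Hobson and Rogers (1998), whose diffusion matrix has rank one. Such models lie outside [PP]. Criterion (a) applies to them when its uniform bounds hold on the strip.

### 2.3 A model with a non-differentiable smile

Let $X_t=W^1_t-t/2$ and $Y=W^2$, with independent Brownian motions. Stop $Z$ when it first meets $\{x=0,\ |y|\ge1\}$. Assumptions 2.2 and 2.3 hold for every $N$, with constant coefficients and $R<1$.

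For every $T>0$, stopping occurs before $T$ with positive probability, so $S_T$ has an atom at $1$. Therefore neither $u(T,\cdot)$ nor $\sigma(T,\cdot)$ is differentiable at the money. Local assumptions alone thus give no derivative estimates. The Taylor formula (5.3) below nevertheless holds, with $P_N\equiv1$.

## 3 A local approximation of prices and implied volatilities

With $\Phi$ the standard normal distribution function, set
$$\mathcal C(\xi,v)=e^\xi\Phi\Big(\frac\xi{\sqrt v}+\frac{\sqrt v}2\Big)-\Phi\Big(\frac\xi{\sqrt v}-\frac{\sqrt v}2\Big),\qquad u^{\rm BS}(\sigma;\tau,x,k)=e^k\,\mathcal C(x-k,\sigma^2\tau).$$
The IV is the solution $\sigma(T,k)$ of $u^{\rm BS}(\sigma;T,x_0,k)=u(T,k)$. We recall that
$$\mathcal C_v=\tfrac12(\mathcal C_{\xi\xi}-\mathcal C_\xi)=\frac1{\sqrt{8\pi v}}\exp\Big(-\frac{\xi^2}{2v}+\frac\xi2-\frac v8\Big). \tag{3.1}$$

### 3.1 The implied variance equation

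For a positive function $V(t,z;T,k)$, write $\tau=T-t$, $\xi=x-k$, $\partial_\tau=-\partial_t$ and $\nabla=\nabla_z$. In terms of the variance, the equation of Berestycki, Busca and Florent (2004) reads
$$V+\tau\partial_\tau V=a_{11}+\tau\mathcal A_tV+\Big(\frac\tau2-\frac\xi V\Big)(a\nabla V)_1+\Big(\frac{\xi^2}{4V^2}-\frac\tau{4V}-\frac{\tau^2}{16}\Big)\langle a\nabla V,\nabla V\rangle. \tag{3.2}$$

**Lemma 3.1.** *If $V$ is a positive classical solution of (3.2), then $U=u^{\rm BS}(\sqrt V;T-t,x,k)$ solves $(\partial_t+\mathcal A_t)U=0$ for $t<T$.*

*Proof.* Put $v=\tau V$. Since $a_1=-a_{11}/2$, the chain rule and (3.1) give
$$e^{-k}(\partial_t+\mathcal A_t)U=\mathcal C_v\,(a_{11}-\partial_\tau v+\mathcal A_tv)+\mathcal C_{\xi v}(a\nabla v)_1+\tfrac12\mathcal C_{vv}\langle a\nabla v,\nabla v\rangle .$$
Again by (3.1),
$$\frac{\mathcal C_{\xi v}}{\mathcal C_v}=\frac12-\frac\xi v,\qquad \frac{\mathcal C_{vv}}{\mathcal C_v}=\frac{\xi^2}{2v^2}-\frac1{2v}-\frac18 .$$
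So the expression equals $\mathcal C_v$ times the difference between the right and left sides of (3.2). ∎

The next theorem is the analytic core of the paper. It is proved in Appendix A. No initial or boundary values are prescribed.

**Theorem 3.2.** *Under Assumption 2.3 there are structural constants $\varrho\in(0,R)$ and $C$, and a solution $V$ of (3.2) on*
$$\{0\le t\le T\le\varrho,\quad |z-z_0|\le\varrho,\quad k\in I_\varrho\},$$
*such that $a_0/2\le V\le2a_0$ and $\|V\|_{N,1}\le C$. The norm is taken in all the variables $(t,z,T,k)$.*

**Definition 3.3.** On $[0,\varrho]\times I_\varrho$ we set
$$\sigma^*(T,k)=\sqrt{V(0,z_0;T,k)},\qquad u^*(T,k)=u^{\rm BS}(\sigma^*(T,k);T,x_0,k).$$
We denote by $P_N$ the Taylor polynomial of $\sigma^*$ of weight $N$ at $(0,x_0)$.

### 3.2 Taylor coefficients

Use the variables $(\tau,T,\xi,y-y_0,k-x_0)$. Let $V_0+\dots+V_N$ be the Taylor polynomial of $V$ at the origin, with $V_n$ homogeneous of weight $n$.

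Every derivative in (3.2) is multiplied by a factor of at least the same weight. By (2.1), the Taylor polynomial therefore solves (3.2) up to terms of weight $N+1$. Comparing terms of equal weight gives $V_0=a_0$ and
$$\Big(1+\tau\partial_\tau+\frac\xi{a_0}\sum_{j}a_{1j}(0,z_0)\partial_j-\frac\tau2\sum_{i,j}a_{ij}(0,z_0)\partial_{ij}\Big)V_n=H_n,\qquad 1\le n\le N. \tag{3.3}$$
Here $H_n$ is the part of weight $n$ of the right side minus the left side of (3.2), evaluated at $V_0+\dots+V_{n-1}$.

Consider a monomial of degree $i$ in $\tau$ and $j$ in $\xi$. The operator in (3.3) multiplies it by $1+i+j$ and adds monomials of the same weight with a larger value of $3i+j$. The operator is thus triangular and invertible, and (3.3) determines $V_n$. To obtain $P_N$, put $\tau=T$, $\xi=x_0-k$, $y=y_0$, and expand the square root.

For instance, the first step gives the skew
$$\partial_k\sigma^*(0,x_0)=\frac1{4a_0^{3/2}}\sum_{j=1}^d\big(a_{1j}\,\partial_ja_{11}\big)(0,z_0).$$
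If $d=1$ and $a_{11}=s(x)^2$, the second step gives $\partial_T\sigma^*(0,x_0)=\big(\frac1{12}s^2s''-\frac1{24}s(s')^2\big)(x_0)$. This agrees with the formula of [PP, Remark 2.7], written in logarithmic variables.

## 4 Error estimates for prices and their derivatives

Assumptions 2.2 and 2.3 are in force throughout this section.

### 4.1 Prices

We use the exponential martingale inequality in the following form. If a real continuous semimartingale $L$ has drift and quadratic variation rate bounded by $M$, then
$$P\Big(\sup_{t\le T}|L_t-L_0|\ge\delta\Big)\le2e^{-\delta^2/(8MT)},\qquad T\le\delta/(2M). \tag{4.1}$$

**Theorem 4.1.** *There are structural constants $c_0,C>0$ such that*
$$|u(T,k)-u^*(T,k)|\le Ce^{x_0}e^{-c_0/T},\qquad 0<T\le\varrho,\quad k\in I_\varrho .$$

*Proof.* Fix $(T,k)$, and let $\theta$ be the exit time of $Z$ from the ball $\{|z-z_0|<\varrho\}$. With $U$ as in Lemma 3.1, set $\Pi=U-e^x+e^k$.

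This is a Black–Scholes Put price, so $0\le\Pi\le e^k$. It extends continuously to $t=T$ with value $(e^k-e^x)^+$. Since $\mathcal A_te^x=0$, it solves the backward equation. By Itô's formula and bounded convergence,
$$\Pi(0,z_0)=E[\Pi(T\wedge\theta,Z_{T\wedge\theta})].$$
Put–Call parity then gives
$$u(T,k)-u^*(T,k)=E\Big[\big((e^k-S_T)^+-\Pi(\theta,Z_\theta)\big)\mathbf 1_{\{\theta<T\}}\Big].$$
The right side is at most $e^kP(\theta<T)$ in absolute value. Applying (4.1) to each coordinate of the stopped process gives $P(\theta<T)\le Ce^{-c_0/T}$. ∎

### 4.2 Derivatives

**Lemma 4.2.** *Let $Q$ be a closed rectangle in the $(T,k)$ plane whose sides have length at least $\ell\in(0,1]$. Suppose that $|g|\le\eta\le1$ on $Q$, and that the derivatives of $g$ of weight at most $n$ have $C^\mu(Q)$ norm at most $L$, where $L\ge1$. Then their $C^{\mu/2}(Q)$ norms are at most $CL\ell^{-n}\eta^\kappa$, where $C,\kappa>0$ depend only on $n$ and $\mu$.*

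*Proof.* Let $f$ and $\partial f$ be two of these derivatives, with $\partial=\partial_T$ or $\partial_k$. The mean value theorem on a segment of length $\lambda\le\ell/2$ gives
$$|\partial f|\le2\lambda^{-1}\sup|f|+L\lambda^\mu .$$
If $\sup|f|\le K\eta^b$, the choice $\lambda=\ell\eta^{b/2}/2$ yields $|\partial f|\le(4K/\ell+L)\eta^{b\mu/2}$. Every derivative is reached from $g$ in at most $n$ such steps. Finally, the Hölder seminorm of $f$ of exponent $\mu/2$ is at most $(2L\sup|f|)^{1/2}$. ∎

For $\sigma$ in a compact subset of $(0,\infty)$ and bounded $T$ and $k$, every partial derivative of $u^{\rm BS}(\sigma;T,x_0,k)$ is bounded by a constant times a power of $1/T$. Since $\sigma^*\in C_P^{N,1}$, it follows that $u^*$ is tempered of order $N$, with $\mu=1/2$.

**Theorem 4.3.** *Under Assumption 2.5 of order $n$, the difference $u-u^*$ is negligible of order $n$.*

*Proof.* Write $u=u_1+u_2$, with $u_1$ tempered and $u_2$ negligible. Then $g=u_1-u^*$ is tempered, and $g=O(e^{-c/T})$ by Theorem 4.1. Apply Lemma 4.2 on $[h/2,h]\times I_r$ with $\ell=h/2$, $L=Ch^{-p}$ and $\eta=Ce^{-c/h}$. It shows that $g$ is negligible, and hence so is $u-u^*=g+u_2$. ∎

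## 5 Error estimates and Taylor formula on a full neighbourhood

**Theorem 5.1.** *Let Assumptions 2.2 and 2.3 hold.*

*(i) There are structural constants $r,c,C>0$ such that $\|\sigma^*\|_{N,1}\le C$ on $[0,r]\times I_r$, the IV is well defined on $(0,r]\times I_r$, and*
$$|\sigma(T,k)-\sigma^*(T,k)|\le Ce^{-c/T},\qquad 0<T\le r,\quad k\in I_r. \tag{5.1}$$

*(ii) Let $n\le N$. Assumption 2.5 of order $n$ holds if and only if there are $r,c,C>0$ such that, for $2q+m\le n$, the derivatives $\partial_T^q\partial_k^m\sigma$ exist, are continuous and satisfy*
$$\big|\partial_T^q\partial_k^m(\sigma-\sigma^*)(T,k)\big|\le Ce^{-c/T},\qquad 0<T\le r,\quad k\in I_r. \tag{5.2}$$

We record the consequences first.

**Corollary 5.2.** *Under Assumptions 2.2 and 2.3, uniformly on $(0,r]\times I_r$,*
$$\sigma(T,k)=\sum_{2q+m\le N}\frac{\partial_T^q\partial_k^m\sigma^*(0,x_0)}{q!\,m!}\,T^q(k-x_0)^m+O\Big(\big(\sqrt T+|k-x_0|\big)^{N+1}\Big), \tag{5.3}$$
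$$\sigma(T,k)=\sum_{2q\le N}\frac{T^q}{q!}\,\partial_T^q\sigma^*(0,k)+O\big(T^{(N+1)/2}\big). \tag{5.4}$$
*Suppose also that Assumption 2.5 of order $n$ holds, and decrease $r$ if necessary. Then, for $2q+m\le n$, estimate (1.2) holds on $(0,r]\times I_r$ and $\partial_T^q\partial_k^m\sigma$ extends continuously to $[0,r]\times I_r$. In particular, it converges to $\partial_T^q\partial_k^m\sigma^*(0,x_0)$ along every path to $(0,x_0)$.*

*Proof.* Apply (2.1) to $\sigma^*$, with centre $(0,x_0)$ for (5.3) and (1.2), and with centre $(0,k)$ for (5.4). Then use (5.1), (5.2) and the bound $e^{-c/T}\le CT^{(N+1)/2}$. ∎

**Remark 5.3.** By Proposition 2.6(c), Corollary 5.2 contains the limits and the Taylor formula of [PP, Corollary 5.2]. The two Taylor polynomials coincide, because both approximate $\sigma$ to order $N$ on a parabola. There, (1.2) has the same order in $T$ as the bound in [PP, Theorem 5.1].

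That theorem is stated for an approximation that is not expanded in time, and it tracks the dependence of the constants on the size of the generator. We use the Taylor polynomial and keep the generator fixed. Our radius $r$ may depend on $N$, and we make no claim about convergence of the Taylor series.

**Remark 5.4.** At $\tau=0$, equation (3.2) says that $\psi=\xi/\sqrt V$ solves $\langle a\nabla\psi,\nabla\psi\rangle=1$, with $\psi=0$ on $\{x=k\}$. The leading term of (5.4) is therefore the Berestycki–Busca–Florent limit.

This shows that the regularity is sharp. Take $d=1$, $x_0=0$ and $a_{11}=1+(x^+)^{N+1}$ near $0$, which is of class $C_P^{N,1}$. Then
$$\lim_{T\to0}\sigma(T,k)=k\Big/\int_0^k a_{11}(x)^{-1/2}dx=1+\frac{(k^+)^{N+1}}{2(N+2)}+O(|k|^{N+2}).$$
So the remainder in (5.3) cannot be improved, and no Taylor formula of order $N+1$ holds.

*Proof of Theorem 5.1.* The bound on $\|\sigma^*\|_{N,1}$ follows from Theorem 3.2. Let $J=[\sqrt{a_0}/2,\,2\sqrt{a_0}]$. The values of $\sigma^*$ lie in $J$, at distance at least $\sqrt{a_0}/5$ from its endpoints. By (3.1), for $r\le\min(\varrho,1)$,
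$$\partial_\sigma u^{\rm BS}(\sigma;T,x_0,k)\ge C^{-1}e^{x_0}\sqrt T\,e^{-4r^2/(a_0T)},\qquad \sigma\in J,\quad 0<T\le r,\quad k\in I_r, \tag{5.5}$$
with $C$ structural and independent of $r$.

*Step 1: proof of (i).* Take $r$ with $4r^2/a_0\le c_0/4$, and put $\eta=e^{-c_0/(4T)}$. If $r$ is small, then $\sigma^*\pm\eta\in J$, and (5.5) gives
$$\big|u^{\rm BS}(\sigma^*\pm\eta;T,x_0,k)-u^*(T,k)\big|\ge C^{-1}e^{x_0}\sqrt T\,e^{-c_0/(2T)} .$$
By Theorem 4.1 this exceeds $|u-u^*|$, after a further structural reduction of $r$. Since $u^{\rm BS}$ increases with $\sigma$, the IV exists and $|\sigma-\sigma^*|\le\eta$.

*Step 2: sufficiency in (ii).* By Theorem 4.3, the derivatives of $u-u^*$ of weight at most $n$ are $O(e^{-c_1/T})$ for some $c_1>0$. Reducing $r$ does not affect $c_1$.

Let $\Sigma(\cdot,T,k)$ be the inverse of $\sigma\mapsto u^{\rm BS}(\sigma;T,x_0,k)$. By implicit differentiation, a partial derivative of $\Sigma$ of order $j\ge1$ is a polynomial in the derivatives of $u^{\rm BS}$, divided by $(\partial_\sigma u^{\rm BS})^{2j-1}$. Wherever $\Sigma\in J$, estimate (5.5) thus bounds the derivatives of $\Sigma$ of order at most $n+1$ by $CT^{-p}e^{(8n+4)r^2/(a_0T)}$. Now
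$$\sigma-\sigma^*=(u-u^*)\int_0^1(\partial_1\Sigma)\big(u^*+\lambda(u-u^*),T,k\big)\,d\lambda .$$
Along this segment $\Sigma\in J$, by Step 1. The derivatives of $u^*+\lambda(u-u^*)$ of weight at most $n$ are bounded by powers of $1/T$. The Leibniz and chain rules then give, for some $p'$,
$$\big|\partial_T^q\partial_k^m(\sigma-\sigma^*)\big|\le CT^{-p'}\exp\Big(-\frac{c_1-(8n+4)r^2/a_0}{T}\Big).$$
This implies (5.2) for small $r$.

*Step 3: necessity in (ii).* If (5.2) holds, differentiate the identity
$$u-u^*=(\sigma-\sigma^*)\int_0^1\partial_\sigma u^{\rm BS}\big(\sigma^*+\lambda(\sigma-\sigma^*);T,x_0,k\big)\,d\lambda .$$
The derivatives of the integral are bounded by powers of $1/T$, so $u-u^*$ is negligible of order $n$. Since $u^*$ is tempered, Assumption 2.5 holds. ∎

## Appendix A. Proof of Theorem 3.2

We first solve a model equation on
$$\Omega=\{w=(\tau,T,z,k):\ 0\le\tau\le T\le1,\ z=(\xi,y)\in\mathbb R^d,\ k\in\mathbb R\}.$$
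The symbols $\nabla$ and $\nabla^2$ refer to $z$ only, while $D^\alpha$ may involve all components of $w$.

**Proposition A.1.** *There is $\delta_0=\delta_0(d,N)>0$ with the following property. Let $A(w)$ be a symmetric positive semidefinite matrix function on $\Omega$, and let $G(w,v,p)$ be a real function on $\Omega\times\mathbb R\times\mathbb R^d$. Suppose that both have compact support and that $\|A\|_{N,1}+\|G\|_{N,1}\le\delta\le\delta_0$. Then*
$$f+\tau f_\tau+\xi f_\xi=\tau\operatorname{tr}(A\nabla^2f)+G(w,f,\nabla f) \tag{A.1}$$
*has a solution on $\Omega$ with $|f|^2+|\nabla f|^2\le1$ and $\|f\|_{N,1}\le C(d,N)$.*

*Proof.* Throughout, $C$ depends only on $d$ and $N$.

*Step 1: regularization.* Compose $A$ and $G$ with a slight contraction of the triangle $\{0\le\tau\le T\le1\}$ towards its centre, and convolve with a non-negative kernel. This gives smooth data that satisfy the same hypotheses and converge uniformly to $A$ and $G$ as a parameter $\nu$ tends to $0$. We keep the notation $A,G$ for them. Put $B=\tau A+\nu I$, and introduce an auxiliary time $s\ge0$:
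$$F_s+F+\tau F_\tau+\xi F_\xi=\operatorname{tr}(B\nabla^2F)+G(w,F,\nabla F),\qquad F|_{s=0}=0. \tag{A.2}$$

To solve (A.2), extend the data smoothly to all $(\tau,T)\in\mathbb R^2$, with compact support and $B\ge\nu I/2$. The substitution $\tau=e^s\tau'$, $\xi=e^s\xi'$ removes $\tau F_\tau+\xi F_\xi$. What remains is a semilinear Cauchy problem in $(s,\xi',y)$, with parameters $(\tau',T,k)$. On bounded intervals of $s$ it is uniformly parabolic, its data have bounded derivatives of all orders, and its nonlinearity is globally Lipschitz.

Picard iteration on Duhamel's formula and Schauder estimates (see Friedman 1964) give a global smooth solution. All its derivatives, including those in the parameters, are bounded on bounded intervals of $s$. In the original variables, each $D^\alpha F$ is therefore bounded on $[0,s_1]\times\Omega$ for every $s_1$, and its $s$-derivative grows at most linearly in $\xi$. Suprema over $\Omega$ of polynomials in the $D^\alpha F$ depend continuously on $s$.

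Set $b=G_p(w,F,\nabla F)$, $\gamma=B^{1/2}$ and
$$\mathcal L=\partial_s+\tau\partial_\tau+\xi\partial_\xi-b\cdot\nabla-\operatorname{tr}(B\nabla^2).$$
Given $(s,w)$, let $w_t=(\tau e^{-t},T,\zeta_t,k)$ for $0\le t\le s$, where $\zeta_0=z$ and
$$d\zeta_t=\big(-\zeta_t^1e_1+b(s-t,w_t)\big)dt+\sqrt2\,\gamma(w_t)\,dW_t .$$
This process stays in $\Omega$. For smooth $g$ with polynomially bounded derivatives and $g|_{s=0}=0$, Itô's formula gives
$$g(s,w)=E\int_0^se^{-\lambda t}\big[(\mathcal L+\lambda)g\big](s-t,w_t)\,dt. \tag{A.3}$$

*Step 2: the degenerate second-order term.* We recall a classical argument; see Oleinik and Radkevič (1973) and Stroock and Varadhan (1979, Sections 3.2 and 5.2). Let $\partial$ be a derivative in a space variable.

A non-negative function $\phi$ on $\mathbb R$ satisfies $(\phi')^2\le2\|\phi''\|_\infty\phi$. At a given point, choose an orthonormal eigenbasis $(\epsilon_i)$ of $B$, with eigenvalues $\lambda_i$. Apply the inequality to $\langle B\epsilon,\epsilon\rangle$ with $\epsilon=\epsilon_i$ and $\epsilon=\epsilon_i\pm\epsilon_j$. This gives $|\partial B_{ij}|\le C\sqrt{\delta(\lambda_i+\lambda_j)}$.

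In this basis $(\partial\gamma)_{ij}=\partial B_{ij}/(\sqrt{\lambda_i}+\sqrt{\lambda_j})$, so $|\partial\gamma|\le C\sqrt\delta$. For time increments, use $\|B^{1/2}-\tilde B^{1/2}\|\le\|B-\tilde B\|^{1/2}$ in operator norm. We obtain
$$|\gamma(w)-\gamma(w')|^2\le C\delta\,d_P(w,w')^2. \tag{A.4}$$
Also, for every symmetric matrix $H$, with the Frobenius norm,
$$|\operatorname{tr}(\partial B\,H)|=2|\operatorname{tr}(\partial\gamma\,\gamma H)|\le C\sqrt\delta\,|\gamma H|. \tag{A.5}$$

*Step 3: derivatives of weight at most $N+1$.* Set
$$\mathcal W=\sum_{|\alpha|_P\le N+1}(D^\alpha F)^2,\qquad \mathcal Q=\sum_{|\alpha|_P\le N+1}\langle B\nabla D^\alpha F,\nabla D^\alpha F\rangle .$$
If $D^\alpha$ contains $i$ derivatives in $\tau$ and $j$ in $\xi$, differentiating (A.2) gives
$$(\mathcal L+1+i+j)D^\alpha F=R_\alpha, \tag{A.6}$$
where
$$R_\alpha=\sum_{0<\beta\le\alpha}\binom\alpha\beta\operatorname{tr}\big(D^\beta B\,\nabla^2D^{\alpha-\beta}F\big)+\Big\{D^\alpha\big[G(w,F,\nabla F)\big]-b\cdot\nabla D^\alpha F\Big\}.$$

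Suppose that $\mathcal W\le1$ on $[0,s_1]\times\Omega$, and let $|\alpha|_P\le N+1$. There are three kinds of terms in $R_\alpha$.

- If $|\beta|_P\ge2$, then $\nabla^2D^{\alpha-\beta}F$ has weight at most $N+1$ and $|D^\beta B|\le C\delta$. The term is at most $C\delta$.
- If $|\beta|_P=1$, put $h=D^{\alpha-\beta}F$. Then $|\gamma\nabla^2h|^2=\sum_l\langle B\nabla\partial_lh,\nabla\partial_lh\rangle\le\mathcal Q$. By (A.5), the term is at most $C\sqrt{\delta\mathcal Q}$.
- In the chain rule for $D^\alpha[G(w,F,\nabla F)]$, the only term containing a derivative of $F$ of weight above $N+1$ is $b\cdot\nabla D^\alpha F$, which has been subtracted. Every term contains a derivative of $G$ of weight at most $N+1$. So the braces are at most $C\delta$.

Since $\mathcal L(g^2)=2g\mathcal Lg-2\langle B\nabla g,\nabla g\rangle$, equation (A.6) yields
$$(\mathcal L+2)\mathcal W\le C\delta+C\sqrt{\delta\mathcal Q}-2\mathcal Q\le C\delta .$$
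By (A.3), $\mathcal W\le C\delta\le1/2$ on $[0,s_1]\times\Omega$ if $\delta_0$ is small. As $\sup_\Omega\mathcal W$ is continuous in $s$ and vanishes at $s=0$, we conclude that $\mathcal W\le1/2$ for all $s$.

*Step 4: Hölder continuity in the time variables.* Write $[g]$ for the Lipschitz constant of $g(s,\cdot)$ with respect to $d_P$. By Step 3, the derivatives of $F$ of weight at most $N-1$ are Lipschitz in $w$, and those of weight $N$ are Lipschitz in the space variables.

Consider a derivative of weight $N$ of the form $\partial h$, where $\partial$ is a space derivative. Let $w,w'$ differ only in time, with $d_P(w,w')=\eta$. At both points, replace $\partial h$ by a difference quotient of step $\eta$. The errors are at most $C\eta$, and the two quotients differ by at most $C\eta^2/\eta$. Hence $[\partial h]\le C$.

It remains to treat pure time derivatives $D^\alpha F$ of weight $N$, which occur when $N$ is even. Let $K$ be the supremum of $[D^\alpha F]$ over these $\alpha$ and over $s\le s_1$. It is finite by Step 1.

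For such $\alpha$, the function $R_\alpha$ is $G_vD^\alpha F$ plus a sum of products. Each product consists of one derivative of $B$ or $G$, of weight between $1$ and $N$, and of derivatives of $F$ of the kinds just treated. Therefore $[R_\alpha]\le C\delta(1+K)$. Likewise $[b]\le C\delta$.

Drive the processes $w_t$ and $w_t'$, started from $w$ and $w'$, by the same Brownian motion. The drift $-\zeta^1e_1$ is dissipative, so (A.4), Itô's formula and Gronwall's lemma give
$$E\,d_P(w_t,w_t')^2\le e^{C\delta t}d_P(w,w')^2\le e^t\,d_P(w,w')^2 .$$
From (A.3) and (A.6) we get
$$K\le C\delta(1+K)\int_0^\infty e^{-t}e^{t/2}\,dt ,$$
so $K\le1$ if $\delta_0$ is small. Altogether, $\|F(s,\cdot)\|_{N,1}\le C$ for all $s$ and $\nu$.

*Step 5: passage to the limit.* The function $F_s$ solves $(\mathcal L+1-G_v)F_s=0$, with initial value $G(w,0,0)$. Since $|G_v|\le1/2$, the Feynman–Kac formula along $w_t$ gives $|F_s|\le\delta e^{-s/2}$.

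Take $s=1/\nu$ and let $\nu\to0$. By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly, together with all derivatives of weight at most $N$. The limit $f$ inherits the bounds. Since $N\ge2$, it solves (A.1). ∎

*Proof of Theorem 3.2.* For $0<\varepsilon\le1/2$, introduce new variables and a new unknown by
$$T-t=\varepsilon^7\hat\tau,\quad T=\varepsilon^7\hat T,\quad x-k=\varepsilon^3\hat\xi,\quad k-x_0=\varepsilon^3\hat k,\quad y-y_0=\varepsilon^2\hat y,\quad V=a_0+\varepsilon f .$$
We drop the hats. The coefficients are now evaluated at
$$\big(\varepsilon^7(T-\tau),\ x_0+\varepsilon^3(k+\xi),\ y_0+\varepsilon^2y\big).$$
On a fixed bounded part of $\Omega$, they differ from their values at $(0,z_0)$ by $O(\varepsilon^2)$ in the norm $\|\cdot\|_{N,1}$.

Put $\Lambda=\operatorname{diag}(\varepsilon^3,\varepsilon^2,\dots,\varepsilon^2)$, $\tilde p=(p_1,\varepsilon p_2,\dots,\varepsilon p_d)$ and $\tilde v=a_0+\varepsilon v$. After division by $\varepsilon$, equation (3.2) becomes (A.1) with $A=\frac12\varepsilon^7\Lambda^{-1}a\Lambda^{-1}$ and
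$$\begin{aligned}G={}&\frac{a_{11}-a_0}\varepsilon+\xi\Big(p_1-\frac{(a\tilde p)_1}{\tilde v}\Big)+\varepsilon^4\tau\Big(\sum_ia_i\tilde p_i+\frac12(a\tilde p)_1\Big)\\&+\Big(\frac{\varepsilon\xi^2}{4\tilde v^2}-\frac{\varepsilon^2\tau}{4\tilde v}-\frac{\varepsilon^9\tau^2}{16}\Big)\langle a\tilde p,\tilde p\rangle .\end{aligned}$$

On bounded sets, $A$ and every term of $G$ are $O(\varepsilon)$ in $\|\cdot\|_{N,1}$. For the second term of $G$ this holds because $a_{11}/\tilde v=1+O(\varepsilon)$.

Multiply $A$ and $G$ by fixed non-negative smooth cutoffs, equal to one where $|\xi|,|y|,|k|,|v|,|p|\le1$. Choose a structural $\varepsilon\le a_0/4$ so small that Proposition A.1 applies. Its solution satisfies $|f|,|\nabla f|\le1$, so the cutoffs are inactive for $|\xi|,|y|,|k|\le1$. Returning to the original variables proves the theorem with $\varrho=\varepsilon^7$. ∎

## Appendix B. Proof of Proposition 2.6

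*Case (a).* We approximate the price by conditioning shortly before maturity, and then interpolate. This follows an idea used for densities by Fournier and Printems (2010) and Bally and Caramellino (2017). It suffices to show that the Put price $\pi(T,k)=u(T,k)-e^{x_0}+e^k$ is tempered.

*Step 1: approximation from time $t$.* Theorem 3.2 applies with uniform constants at every base point $(t,\bar z)$ with $t\le R/2$ and $|\bar x-x_0|\le R/2$. Let $\delta=\varrho/4$. Divide $\{|x-x_0|\le R/2\}\times\mathbb R^{d-1}$ into countably many Borel cells of diameter at most $\delta$, and choose a base point in each.

For $z$ in a cell and $|k-x|\le\delta$, let $\Pi_t(z;T,k)$ be the Black–Scholes Put price with the variance $V(t,z;T,k)$ belonging to that cell. Take $\chi\in C_0^\infty((-\delta,\delta))$ with $0\le\chi\le1$ and $\chi=1$ on $[-\delta/2,\delta/2]$. For $k\in I_\delta$ and $t<T\le t+\varrho$, set
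$$g_t(T,k)=E\Big[\chi(k-X_t)\,\Pi_t(Z_t;T,k)+\big(1-\chi(k-X_t)\big)(e^k-S_t)^+\Big].$$
The cutoff removes the kink of the second term. Hence, on $[t+\ell/4,t+\ell]\times I_\delta$ with $\ell\le\varrho$, the derivatives of $g_t$ of weight at most $N$ have $C^{1/2}$ norm at most $C\ell^{-p}$.

We claim that
$$|\pi(T,k)-g_t(T,k)|\le Ce^{-c/(T-t)}. \tag{B.1}$$
On the event $\{|X_t-k|\le\delta\}$, repeat the proof of Theorem 4.1 conditionally on $\mathcal F_t$. It shows that the conditional Put price is within $Ce^{-c/(T-t)}$ of $\Pi_t$.

On $\{|X_t-k|\ge\delta/2\}$, stop $S$ when it reaches $e^k$. By optional stopping, the conditional Put price differs from $(e^k-S_t)^+$ by at most $e^k$ times the conditional probability of reaching $e^k$ before $T$. To reach it, $X$ must arrive at distance $\delta/2$ from $k$ and then move by $\delta/2$ inside the strip. By (4.1), this has conditional probability at most $Ce^{-c/(T-t)}$. This proves (B.1).

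*Step 2: summation.* Fix $h\le\delta$ and $\ell\le h$, and put $Q=[h/2,h]\times I_\delta$. The intervals $(t+\ell/4,t+\ell)$, with $t\in\frac\ell4\mathbb N_0$ and $t\le h$, cover $[h/2,h]$. Glue the functions $g_t$ by a partition of unity in $T$ at scale $\ell$.

We obtain a function $G_\ell$ on $Q$ with $|\pi-G_\ell|\le Ce^{-c/\ell}$. Its derivatives of weight at most $N$ have $C^{1/2}$ norm at most $C\ell^{-p}$, for a larger $p$. By Lemma 4.2, the corresponding derivatives of $G_{\ell/2}-G_\ell$ have $C^{1/4}$ norm at most $Ce^{-c'/\ell}$. Summing
$$\pi=G_h+\sum_{j\ge0}\big(G_{2^{-j-1}h}-G_{2^{-j}h}\big)$$
shows that $\pi$ is tempered of order $N$.

*Case (b).* Let $v(T,z)=E_z[(S_T-e^{x_0})^+]$, so that $0\le v\le e^x$. By the invariance,
$$u(T,k)=e^{k-x_0}\,v\big(T,z_0+(x_0-k)\omega\big).$$
Take a ball around $z_0$ on which $\mathcal A$ is uniformly elliptic. By the strong Markov property, $v$ is the probabilistic solution of a Dirichlet problem for $\partial_T-\mathcal A$ over this ball, with bounded Borel data.

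For continuous data, the probabilistic solution is classical in the interior. By the interior Schauder estimates (Friedman 1964, Chapter 3), this property is preserved under bounded pointwise limits of the data. So $v$ is a classical solution.

Apply the same estimates on cylinders of radius comparable to $\sqrt h$. They bound the Hölder norms of the derivatives of $v$ of weight at most $N$ by a power of $1/h$, for $T\in[h/2,h]$ and $z$ near $z_0$. Hence $u$ is tempered.

*Case (c).* If $d=1$, case (a) applies. Let $d\ge2$, and write $u(t,z;T,k)$ for the price in the Markov model of [PP].

Using a cutoff, extend $\mathcal A_t$ from a neighbourhood of $z_0$ to a uniformly elliptic operator on $\mathbb R^d$, with $C_P^{N,1}$ coefficients and $\tilde a_1=-\tilde a_{11}/2$. Let $\tilde u$ be the corresponding price. By (a), $\tilde u(0,z_0;\cdot,\cdot)$ is tempered of order $N$. It remains to show that $g=u-\tilde u$ is negligible of order $\hat N$ at $(t,z)=(0,z_0)$.

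We use two results of [PP].

- By their Remark 4.3(iii), $g(\cdot,\cdot;T,k)$ is a classical solution of the backward equation near $z_0$. It is continuous up to $t=T$, where it vanishes.
- Their Theorems 4.4 and 4.9 bound $\partial_T^q\partial_k^m(\tilde u-\bar u_N)$ and $\partial_T^q\partial_k^m(u-\bar u_N)$ by $C(T-t)^{(N-m-2q+2)/2}$, for $2q+m\le\hat N$. The bounds are uniform for $z$ near $z_0$ and $k$ near $x_0$. The function $\bar u_N$ is the same in both, since it depends only on the spatial Taylor coefficients of the generator at $z$.

Consequently $|\partial_T^q\partial_k^mg|\le C(T-t)$. The function $(T,k)\mapsto g(t,z;T,k)\mathbf 1_{\{T>t\}}$ therefore has continuous and uniformly bounded derivatives of weight at most $\hat N$.

Let $\theta$ be the exit time of $Z$ from a small ball around $z_0$. By Itô's formula,
$$g(0,z_0;T,k)=E\big[g(\theta,Z_\theta;T,k)\mathbf 1_{\{\theta<T\}}\big].$$
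Differentiating under the expectation and using (4.1), we obtain
$$|\partial_T^q\partial_k^mg(0,z_0;T,k)|\le CP(\theta<T)\le Ce^{-c/T}.$$
So $g$ is negligible of order $\hat N$. ∎

## References

Aït-Sahalia, Y., Li, C., Li, C. X. (2021). Implied stochastic volatility models. *Rev. Financ. Stud.* 34.

Armstrong, J., Forde, M., Lorig, M., Zhang, H. (2017). Small-time asymptotics under local-stochastic volatility with a jump-to-default: curvature and the heat kernel expansion. *SIAM J. Financial Math.* 8. arXiv:1312.2281.

Bally, V., Caramellino, L. (2017). Convergence and regularity of probability laws by using an interpolation method. *Ann. Probab.* 45.

Bayer, C., Friz, P. K., Gulisashvili, A., Horvath, B., Stemper, B. (2019). Short-time near-the-money skew in rough fractional volatility models. *Quant. Finance* 19.

Berestycki, H., Busca, J., Florent, I. (2002). Asymptotics and calibration of local volatility models. *Quant. Finance* 2.

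Berestycki, H., Busca, J., Florent, I. (2004). Computing the implied volatility in stochastic volatility models. *Comm. Pure Appl. Math.* 57.

Deuschel, J.-D., Friz, P. K., Jacquier, A., Violante, S. (2014). Marginal density expansions for diffusions and stochastic volatility, I and II. *Comm. Pure Appl. Math.* 67.

Durrleman, V. (2010). From implied to spot volatilities. *Finance Stoch.* 14.

Fournier, N., Printems, J. (2010). Absolute continuity for some one-dimensional processes. *Bernoulli* 16.

Friedman, A. (1964). *Partial Differential Equations of Parabolic Type.* Prentice-Hall.

Friz, P. K., Gassiat, P., Pigato, P. (2021). Precise asymptotics: robust stochastic volatility models. *Ann. Appl. Probab.* 31. arXiv:1811.00267.

Friz, P. K., Gerhold, S., Pinter, A. (2018). Option pricing in the moderate deviations regime. *Math. Finance* 28. arXiv:1604.01281.

Fukasawa, M. (2026). Short-maturity skew stickiness ratio under local volatility. arXiv:2609.11586.

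Gatheral, J., Hsu, E. P., Laurence, P., Ouyang, C., Wang, T.-H. (2012). Asymptotics of implied volatility in local volatility models. *Math. Finance* 22.

Hobson, D. G., Rogers, L. C. G. (1998). Complete models with stochastic volatility. *Math. Finance* 8.

Kusuoka, S., Osajima, Y. (2008). A remark on the asymptotic expansion of density function of Wiener functionals. *J. Funct. Anal.* 255.

Lorig, M., Pagliarani, S., Pascucci, A. (2017). Explicit implied volatilities for multifactor local-stochastic volatility models. *Math. Finance* 27. arXiv:1306.5447.

Oleinik, O. A., Radkevič, E. V. (1973). *Second Order Equations with Nonnegative Characteristic Form.* Plenum Press.

Osajima, Y. (2015). General asymptotics of Wiener functionals and application to implied volatilities. In *Large Deviations and Asymptotic Methods in Finance*, Springer.

[PP] Pagliarani, S., Pascucci, A. (2017). The exact Taylor formula of the implied volatility. *Finance Stoch.* 21. Statement numbers refer to arXiv:1510.06084.

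Stroock, D. W., Varadhan, S. R. S. (1979). *Multidimensional Diffusion Processes.* Springer.
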